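\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Inf}{\ensuremath{\mathbf{G3PDL}^{\infty}}}
\newcommand{\Cyc}{\ensuremath{\mathbf{G3PDL}^{\omega}}}
\newcommand{\seq}{\Rightarrow}
\newcommand{\R}{\mathrel{R_a}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\rl}[3]{\text{(#1)}\;\dfrac{#2}{#3}}

\begin{document}

\title{A Short Proof of Soundness and Cut-free Completeness for
  Cyclic, Labelled PDL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  We give a short proof of soundness and completeness for Docherty and Rowe's
  labelled calculi for PDL, the infinitary {\Inf} and the cyclic {\Cyc}.
  One countermodel construction shows that every valid sequent has a proof
  that is both cut-free and cyclic. This gives both of their completeness
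  theorems. It also gives their conjecture on cut-free cyclic proofs, with no
  restriction on tests. The only result we import is the finiteness of the
  Fischer--Ladner closure.
\end{abstract}

\section{Introduction}

Propositional Dynamic Logic (PDL) \cite{FL79} is the modal logic of regular
programs. The main difficulty in its proof theory is iteration: to falsify
$[\alpha^*]\varphi$ one must reach a failure of $\varphi$ in finitely many
steps, and merely unfolding the formula can postpone that failure for ever.
Non-wellfounded calculi turn this to advantage, by accepting an infinite branch
whenever it exhibits such a postponement.

Docherty and Rowe \cite{DR19} combined this idea with labelled deduction in the
style of Negri \cite{Negri05}. They introduced an infinitary calculus {\Inf}
and its regular fragment {\Cyc}, and proved that both are sound, that {\Inf}
proves every valid sequent without cut, and that {\Cyc} proves every valid
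formula with cut. These results have three separate proofs. Soundness uses the
finite model property and a multiset ordering on sets of paths. Completeness of
{\Inf} uses a scheduled infinite search tree, following Brotherston and Simpson
\cite{BS11}. Completeness of {\Cyc} is reduced to that of a Hilbert system,
which is quoted from the literature. They conjectured that cut is unnecessary
in {\Cyc} for formulas without tests.

In this paper we prove directly that a sequent is valid if and only if it has
an {\Inf} proof, if and only if it has a cut-free {\Cyc} proof. For soundness,
one natural number attached to each false formula suffices. For completeness,
we build a finite model out of sequents that have no cut-free cyclic proof, and
make the same observation twice: \emph{if a box on the right can only be
postponed, then the ways of postponing it form a cyclic derivation}. The first
use removes postponement within a state, and the second removes postponement
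from state to state. The argument needs no search strategy, game or automaton,
no annotated calculus, and no normal form for programs.

Section~\ref{sec:pdl} recalls PDL, Section~\ref{sec:calculus} presents the
calculi and their soundness, and Section~\ref{sec:completeness} treats
completeness. All proofs are given in full in the appendix.

\paragraph*{Related Work.}

Cut-free cyclic completeness is known for unlabelled calculi, through games.
Lange \cite{Lange03} gave focus games for PDL, and Das and Girlando \cite{DG22}
gave a corresponding sequent calculus. Borzechowski et al.\ \cite{BGHRTV26}
prove completeness of a cyclic tableau system for full PDL by means of a game,
with a loading mechanism and special rules that unfold a whole program at once.
Marti and Venema \cite{MV21} treat the guarded formulas of the alternation-free
$\mu$-calculus. By a different route, Acclavio, Montesi and Peressotti
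\cite{AMP24} prove cut elimination for a non-wellfounded calculus for PDL with
modality-free tests. The labelled rules simulate the usual modal rule
(Lemma~\ref{lem:jump}), so these results make our theorem unsurprising. What we
offer is a short argument for it.

The closest proofs to ours are those by finite canonical model. The pattern
goes back to Kozen and Parikh \cite{KP81}, who build an inductive invariant
from the states reachable from a given one. Rooduijn and Zenger \cite{RZ22} use
a canonical model to prove completeness of a cyclic calculus for common
knowledge, with analytic cuts. Doczkal \cite{Doczkal16} obtains completeness of
history-based Gentzen systems for K$^*$ and CTL from Pratt-style pruning
\cite{Pratt79}. We borrow from this tradition the idea that an unfulfilled
eventuality yields a proof. Lemma~\ref{lem:saturation} lets us use it without
cut, and in the presence of loops within a state, which are a known obstacle
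for PDL tableaux \cite{AGW09}. Following a single formula through a derivation
is the focus idea of Lange and Stirling \cite{LS01}. Our soundness measure is a
simple case of the signatures of Streett and Emerson \cite{SE89}.

\section{PDL: Syntax and Semantics}
\label{sec:pdl}

Let $p$ range over atomic propositions and $a$ over atomic programs.

\begin{definition}[Syntax]
  Formulas and programs are generated by
  \begin{align*}
    \varphi,\psi &::= \bot \mid p \mid \varphi\wedge\psi \mid \varphi\vee\psi
       \mid \varphi\to\psi \mid [\alpha]\varphi, &
    \alpha,\beta &::= a \mid \alpha;\beta \mid \alpha\cup\beta \mid \varphi?
       \mid \alpha^* .
  \end{align*}
\end{definition}

A formula $[\alpha]\varphi$ is a \emph{box}, and it is \emph{compound} if
$\alpha$ is not atomic. The \emph{subprograms} of a program are itself and,
recursively, the arguments of ${;}$, $\cup$ and ${}^*$. We say that $\alpha$
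\emph{tests} $\theta$ if $\theta?$ is a subprogram of $\alpha$. The \emph{size}
of a formula is its number of symbols, not counting brackets of either kind.

\begin{definition}[Semantics]
  A \emph{model} consists of a set of states, a set of states $\I(p)$ for each
  $p$, and a binary relation $\I(a)$ on states for each $a$. We put
  $s\models p$ iff $s\in\I(p)$, read $\bot,\wedge,\vee,\to$ classically, and
  put $s\models[\alpha]\varphi$ iff $t\models\varphi$ for all
  $(s,t)\in\I(\alpha)$. Here $\I$ interprets ${;}$, $\cup$ and ${}^*$ as
  composition, union and reflexive-transitive closure, and
  $\I(\varphi?)=\{(s,s)\mid s\models\varphi\}$.
\end{definition}

The \emph{closure} of a set of formulas is its least superset that is closed
under subformulas (including tested formulas) and contains
$[\alpha][\beta]\varphi$ with $[\alpha;\beta]\varphi$, both $[\alpha]\varphi$
and $[\beta]\varphi$ with $[\alpha\cup\beta]\varphi$, and
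$[\alpha][\alpha^*]\varphi$ with $[\alpha^*]\varphi$. The closure of a finite
set is finite \cite{FL79}; see also \cite[\S6.1]{HKT00}.

\section{The Infinitary, Labelled Sequent Calculus}
\label{sec:calculus}

We recall the calculi of \cite{DR19}. Let $x,y,z$ range over an infinite set of
\emph{labels}. A \emph{sequent} $S$ is an expression $\Gamma_S\seq\Delta_S$,
whose antecedent and consequent are finite sets of \emph{labelled formulas}
$x:\varphi$ and \emph{relational atoms} $x\R y$. A \emph{valuation} $v$ maps
labels to the states of a model. It makes $x:\varphi$ true if
$v(x)\models\varphi$, and makes $x\R y$ true if $(v(x),v(y))\in\I(a)$. It
\emph{falsifies} $S$ if it makes all of $\Gamma_S$ true and all of $\Delta_S$
false. A sequent is \emph{valid} if no valuation in any model falsifies it.

\begin{figure}[t]
{\small
\begin{gather*}
  \rl{Ax}{}{A\seq A} \qquad
  \rl{$\bot$}{}{x:\bot\seq{}} \qquad
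  \rl{WL}{\Gamma\seq\Delta}{A,\Gamma\seq\Delta} \qquad
  \rl{WR}{\Gamma\seq\Delta}{\Gamma\seq\Delta,A} \\[1ex]
  \rl{$\wedge$L}{x:\varphi,x:\psi,\Gamma\seq\Delta}
     {x:\varphi\wedge\psi,\Gamma\seq\Delta} \qquad
  \rl{$\wedge$R}{\Gamma\seq\Delta,x:\varphi\quad\Gamma\seq\Delta,x:\psi}
     {\Gamma\seq\Delta,x:\varphi\wedge\psi} \\[1ex]
  \rl{$\vee$L}{x:\varphi,\Gamma\seq\Delta\quad x:\psi,\Gamma\seq\Delta}
     {x:\varphi\vee\psi,\Gamma\seq\Delta} \qquad
  \rl{$\vee$R}{\Gamma\seq\Delta,x:\varphi,x:\psi}
     {\Gamma\seq\Delta,x:\varphi\vee\psi} \\[1ex]
  \rl{$\to$L}{\Gamma\seq\Delta,x:\varphi\quad x:\psi,\Gamma\seq\Delta}
     {x:\varphi\to\psi,\Gamma\seq\Delta} \qquad
  \rl{$\to$R}{x:\varphi,\Gamma\seq\Delta,x:\psi}
     {\Gamma\seq\Delta,x:\varphi\to\psi} \\[1ex]
  \rl{$\square$L}{y:\varphi,\Gamma\seq\Delta}
     {x:[a]\varphi,x\R y,\Gamma\seq\Delta} \qquad
  \rl{$\square$R}{x\R y,\Gamma\seq\Delta,y:\varphi}
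     {\Gamma\seq\Delta,x:[a]\varphi}\;(y\text{ fresh}) \\[1ex]
  \rl{;L}{x:[\alpha][\beta]\varphi,\Gamma\seq\Delta}
     {x:[\alpha;\beta]\varphi,\Gamma\seq\Delta} \qquad
  \rl{;R}{\Gamma\seq\Delta,x:[\alpha][\beta]\varphi}
     {\Gamma\seq\Delta,x:[\alpha;\beta]\varphi} \\[1ex]
  \rl{$\cup$L}{x:[\alpha]\varphi,x:[\beta]\varphi,\Gamma\seq\Delta}
     {x:[\alpha\cup\beta]\varphi,\Gamma\seq\Delta} \quad
  \rl{$\cup$R}{\Gamma\seq\Delta,x:[\alpha]\varphi\quad
               \Gamma\seq\Delta,x:[\beta]\varphi}
     {\Gamma\seq\Delta,x:[\alpha\cup\beta]\varphi} \\[1ex]
  \rl{?L}{\Gamma\seq\Delta,x:\varphi\quad x:\psi,\Gamma\seq\Delta}
     {x:[\varphi?]\psi,\Gamma\seq\Delta} \qquad
  \rl{?R}{x:\varphi,\Gamma\seq\Delta,x:\psi}
     {\Gamma\seq\Delta,x:[\varphi?]\psi} \\[1ex]
  \rl{$*$L}{x:\varphi,x:[\alpha][\alpha^*]\varphi,\Gamma\seq\Delta}
     {x:[\alpha^*]\varphi,\Gamma\seq\Delta} \quad
  \rl{$*$R}{\Gamma\seq\Delta,x:\varphi\quad
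            \Gamma\seq\Delta,x:[\alpha][\alpha^*]\varphi}
     {\Gamma\seq\Delta,x:[\alpha^*]\varphi} \\[1ex]
  \rl{Subst}{\Gamma\seq\Delta}{\Gamma\{x/y\}\seq\Delta\{x/y\}} \qquad
  \rl{Cut}{\Gamma\seq\Delta,A\quad A,\Sigma\seq\Pi}
     {\Gamma,\Sigma\seq\Delta,\Pi}
\end{gather*}}
\caption{The rules of \cite{DR19}. The substitution $\{x/y\}$ replaces $x$ by
  $y$.}
\label{fig:rules}
\end{figure}

A \emph{pre-proof} is a possibly infinite tree built from the rules of
Fig.~\ref{fig:rules}. As in \cite{DR19}, the contexts are sets, so they may
already contain the principal formula, or the relational atom of ($\square$L).
The \emph{logical} rules are those for $\wedge,\vee,\to$ and for boxes. The
\emph{right box rules} are ($\square$R), (;R), ($\cup$R), (?R) and ($*$R). Each
premise of a right box rule displays one formula in its consequent, which we
call the \emph{ancestor} of the principal formula in that premise.

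\begin{definition}[Thread]
  Let $S_0,S_1,\ldots$ be a path in a pre-proof, running from conclusions to
  premises. A \emph{thread} along it is a sequence $A_k,A_{k+1},\ldots$ of
  labelled formulas $A_i\in\Delta_{S_i}$, starting at any $k$, such that at
  each step one of the following holds:
  \begin{enumerate}
    \item the rule is a right box rule, $A_i$ is principal, and $A_{i+1}$ is
      its ancestor;
    \item the rule is \textup{(Subst)} with substitution $\{x/y\}$, and
      $A_i=A_{i+1}\{x/y\}$;
    \item the rule is not \textup{(Subst)}, $A_i$ is not principal, and
      $A_{i+1}=A_i$.
  \end{enumerate}
  Steps of the first kind are \emph{active}.
\end{definition}

\begin{definition}[Trace, Proof]
  A \emph{trace} is a thread together with a fixed formula $[\beta^*]\varphi$
  such that every member of the thread has the form
  $x:[\alpha_1]\cdots[\alpha_n][\beta^*]\varphi$, with $n\geq0$. It
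  \emph{progresses} at the active steps taken when $n=0$. An {\Inf}
  \emph{proof} is a pre-proof in which every infinite path has a trace that
  progresses infinitely often. A {\Cyc} \emph{proof} is an {\Inf} proof with
  finitely many distinct subtrees.
\end{definition}

In \cite{DR19} the members of a trace are written as tuples
$(x,\vec\alpha,\beta,\varphi)$, and the trace pairs defined there are the
thread steps that keep $\beta$ and $\varphi$ fixed. We can work with threads
alone, thanks to an equivalence that is remarked there without proof. Call an
infinite path \emph{good} if it has a thread with infinitely many active steps.
A path is good if and only if its tails are.

\begin{lemma}[Threads]
\label{lem:threads}
  An infinite path has a trace that progresses infinitely often if and only if
  it is good.
\end{lemma}

For soundness, fix a model, and call $(s,\varphi)$ a \emph{failure} if
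$s\not\models\varphi$. For failures $(s,\varphi)$ and $(t,\psi)$, write
$(s,\varphi)\leadsto(t,\psi)$ if either $\varphi=[a]\psi$ and $(s,t)\in\I(a)$,
or $\varphi$ is compound, $t=s$, and $\psi$ is an ancestor of $\varphi$ under
its right rule.

\begin{lemma}[Distance]
\label{lem:distance}
  From every failure, finitely many $\leadsto$-steps lead to a failure whose
  formula is not a box.
\end{lemma}

Let $d(s,\varphi)$ be the least number of steps needed. Given a falsified
sequent, we can always move to a falsified premise so that every active step
lowers $d$ and no other step changes it. The resulting path cannot be good.

\begin{theorem}[Soundness]
\label{thm:sound}
  Every sequent with an {\Inf} proof is valid.
\end{theorem}

We shall present cyclic proofs as graphs. A \emph{derivation graph} is a finite
rooted directed graph labelled by sequents, in which each node either is an
\emph{open leaf} or has as its successors the premises of a rule instance
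concluding it. The graph is \emph{good} if all its infinite paths are good. By
Lemma~\ref{lem:threads}, a good graph without open leaves unravels to a {\Cyc}
proof. Conversely, a {\Cyc} proof becomes such a graph when equal subtrees are
identified.

\section{Completeness}
\label{sec:completeness}

From now on, \emph{provable} means having a cut-free {\Cyc} proof, and all
derivation graphs are cut-free. By weakening and the axioms, an unprovable
sequent $S$ has $\Gamma_S\cap\Delta_S=\emptyset$ and has no $x:\bot$ in
$\Gamma_S$.

Fix an unprovable sequent $S_0$; we shall falsify it. Choose a label $z$ not
occurring in $S_0$. Let $L$ consist of $z$ and the labels of $S_0$, and let $F$
be the closure of the formulas of $S_0$. Let $\U$ be the finite set of sequents
built from the relational atoms of $S_0$ and the labelled formulas $x:\varphi$
with $x\in L$ and $\varphi\in F$. We order $\U$ by inclusion on both sides.

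\subsection{Saturation}

An instance of a logical rule other than ($\square$R) is \emph{local} if its
context is its whole conclusion. Its premises then contain its conclusion, and
lie in $\U$ if the conclusion does. For compound $A\in\Delta_S$, write
\[
  (S,A)\rhd(S',A')
\]
if $S'$ is a premise of the local instance with conclusion $S$ and principal
formula $A$, and $A'$ is the ancestor of $A$ in $S'$.

\begin{definition}[World]
  A \emph{world} is an unprovable sequent $S\in\U$ such that:
  \begin{description}
    \item[\textup{(W1)}] every local instance with conclusion $S$ has $S$ among
      its premises;
    \item[\textup{(W2)}] every labelled formula $A\in\Delta_S$ has an
      \emph{exit} in $S$, that is, a chain
      $(S,A)=(S,A_0)\rhd\cdots\rhd(S,A_n)$ with $n\geq0$ and $A_n$ not
      compound.
  \end{description}
\end{definition}

Condition (W1) is the usual Hintikka condition. Condition (W2) forbids a box
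from being postponed for ever within one state.

\begin{example}
  Let $\theta=[(q?)^*](p\to\bot)$, and let $S$ be
  $x:q\seq x:\theta,\,x:[q?]\theta$. This sequent is invalid and satisfies
  (W1), yet its antecedent does not record that $p$ must hold. It violates
  (W2), as the two formulas on the right lead only to each other. However,
  ($*$R) followed by (?R) leads from $S$ back to $S$ along a good cycle, and
  the only other premise is $S$ with $x:p\to\bot$ added on the right. So $S$
  has a cyclic derivation from a strictly larger sequent.
\end{example}

The same remedy always works.

\begin{lemma}[Saturation]
\label{lem:saturation}
  Every $S\in\U$ is the root of a good graph $\D_S$ whose open leaves are
  worlds containing $S$, and in which the paths from the root to open leaves
  use only local instances. In particular, every unprovable $S\in\U$ is
  contained in a world.
\end{lemma}

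\subsection{Cut-free Completeness of {\Cyc}}

To move between worlds while staying inside $\U$, we reuse the label $z$. For
$S\in\U$ and $x:[a]\psi\in\Delta_S$, define the sequent
\[
  J(S,\,x:[a]\psi)\;=\;
  \bigl(\,\{z:\theta\mid x:[a]\theta\in\Gamma_S\}\seq z:\psi\,\bigr)\;\in\;\U .
\]

\begin{lemma}[Jump]
\label{lem:jump}
  There is a finite cut-free derivation of $S$ whose only leaf is
  $J=J(S,\,x:[a]\psi)$. It carries a thread from $x:[a]\psi$ to $z:\psi$ with
  an active step. In particular, if $S$ is unprovable then so is $J$.
\end{lemma}

\begin{definition}[Countermodel]
\label{def:model}
  The states are the pairs $(S,x)$ with $S$ a world and $x\in L$. We put
  \begin{enumerate}
    \item $(S,x)\in\I(p)$ iff $x:p\in\Gamma_S$;
    \item $((S,x),(T,y))\in\I(a)$ iff $(x\R y)\notin\Delta_S$, and
      $y:\theta\in\Gamma_T$ whenever $x:[a]\theta\in\Gamma_S$.
  \end{enumerate}
\end{definition}

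\begin{lemma}[Truth]
\label{lem:truth}
  Let $S$ be a world. If $x:\varphi\in\Gamma_S$ then $(S,x)\models\varphi$, and
  if $x:\varphi\in\Delta_S$ then $(S,x)\not\models\varphi$.
\end{lemma}

The one case that is not routine is a box on the right. Here we collect all the
unprovable sequents in which the box, or what remains of it, cannot be
falsified by passing to a larger world. Each of them can be derived from
members of the collection, with an active step on that formula. Together these
derivations form a cyclic proof, so the collection is empty.

\begin{theorem}[Completeness]
\label{thm:complete}
  Every valid sequent has a cut-free {\Cyc} proof.
\end{theorem}

Every {\Cyc} proof is an {\Inf} proof, so Theorems~\ref{thm:sound}
and~\ref{thm:complete} combine as follows.

\begin{corollary}
  Each of {\Inf} and {\Cyc}, with or without \textup{(Cut)}, proves exactly the
  valid sequents.
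\end{corollary}

This contains the soundness and completeness theorems of \cite{DR19}. The
conjecture made there is the special case of the sequents ${}\seq x:\varphi$
with $\varphi$ test-free.

\section{Conclusion}

We have obtained the completeness of both calculi from one finite countermodel.
The construction covers arbitrary tests, nested iterations, and arbitrary
relational atoms on either side of a sequent. The finite model property, which
\cite{DR19} assumes in proving soundness, now follows as a consequence: an
invalid sequent is unprovable, and so is falsified in the model of
Definition~\ref{def:model}.

The argument is short partly because it divides cases according to whether a
sequent is provable, instead of deciding this. It therefore does not establish
termination of the particular search procedure proposed in \cite{DR19}. Also,
the jump discards all information about the state it leaves, so an extension to
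converse or intersection would need a further idea.

\appendix

\section*{Appendix: Proofs}

\subsection*{Soundness}

\begin{proof}[of Lemma~\ref{lem:threads}]
  A trace progresses only at active steps, which gives one direction.
  Conversely, take a thread with infinitely many active steps, and ignore its
  labels. Its formulas lie in the finite closure of the first one, so we may
  pass to a tail on which each formula occurs infinitely often. Let $\chi$ have
  least size on this tail. Only active steps change the formula, so infinitely
  many active steps start from $\chi$. Every active step reduces size, except
  one from $[\beta^*]\varphi$ to $[\beta][\beta^*]\varphi$. Hence
  $\chi=[\beta^*]\varphi$ for some $\beta$ and $\varphi$, and each active step
  from $\chi$ on the tail leads to $[\beta]\chi$. An active step alters only
  the outermost box, so from an occurrence of $\chi$ onwards all formulas have
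  the form $[\alpha_1]\cdots[\alpha_n]\chi$. This is a trace, and it progresses
  at every active step from $\chi$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:distance}]
  It suffices to show that one box can be removed: if $(s,t)\in\I(\alpha)$ and
  $t\not\models\varphi$, then $(s,[\alpha]\varphi)\leadsto^*(t,\varphi)$. We
  use induction on $\alpha$, for all $\varphi$. Atomic programs and tests take
  one step. A choice takes one step followed by one use of the induction
  hypothesis, and a composition takes one step followed by two uses. For
  $\alpha=\beta^*$, take a $\beta$-path $s=s_0,\ldots,s_n=t$. Each
  $(s_i,[\beta^*]\varphi)$ is a failure, and for $i<n$ we have
  \[
    (s_i,[\beta^*]\varphi)\leadsto(s_i,[\beta][\beta^*]\varphi)
    \leadsto^*(s_{i+1},[\beta^*]\varphi).
  \]
  Finally, $(t,[\beta^*]\varphi)\leadsto(t,\varphi)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sound}]
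  Suppose that the root of a proof is falsified in some model. Given a node
  falsified by a valuation $v$, we choose a premise and a valuation $v'$
  falsifying it, as follows.
  \begin{itemize}
    \item For a right box rule with principal formula $x:\varphi$, take a step
      $(v(x),\varphi)\leadsto(t,\psi)$ that lowers $d$, and choose a premise in
      which the ancestor is $\psi$. For ($\square$R), let $v'$ send the fresh
      label to $t$ and agree with $v$ elsewhere. Otherwise let $v'=v$. In the
      case of (?R), the tested formula holds at $v(x)$ because $\varphi$ fails
      there.
    \item For (Subst) with substitution $\{x/y\}$, let $v'(w)=v(w\{x/y\})$ for
      all labels $w$.
    \item The rule cannot be (Ax) or ($\bot$). For every remaining rule, the
      semantics shows that $v$ falsifies some premise. Choose it, and let
      $v'=v$.
  \end{itemize}
  This produces an infinite path with a valuation $v_i$ at its $i$th node.
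  Along any thread $(x_i:\varphi_i)_{i \geq k}$, the natural number
  $d(v_i(x_i),\varphi_i)$ drops at active steps and is unchanged at all others.
  So the path is not good, contradicting Lemma~\ref{lem:threads}. \qed
\end{proof}

\subsection*{Completeness}

\begin{proof}[of Lemma~\ref{lem:saturation}]
  We use downward induction in the finite order $\U$. If $S$ is provable, take
  the graph of a proof. If $S$ is a world, take a single open leaf. Otherwise
  (W1) or (W2) fails.

  If (W1) fails, some local instance with conclusion $S$ has only premises $S'$
  strictly larger than $S$. Apply it, and attach $\D_{S'}$ at each premise.

  If (W2) fails, let $E$ be the nonempty set of labelled formulas in $\Delta_S$
  with no exit in $S$. They are all compound. For each $A\in E$, create a node
  $n_A$ labelled $S$, and apply there the local instance with principal formula
  $A$. Consider a premise, given by $(S,A)\rhd(S',A')$. If $S'\neq S$, attach
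  $\D_{S'}$. If $S'=S$, then $A'\in E$, since an exit for $A'$ would give one
  for $A$, and we use $n_{A'}$ as the premise. Take any $n_A$ as the root. An
  infinite path either enters some $\D_{S'}$ and stays there, or has the form
  $n_{A_0},n_{A_1},\ldots$, in which case $A_0,A_1,\ldots$ is a thread whose
  steps are all active. So the graph is good.

  In both cases the conditions on open leaves are inherited from the
  $\D_{S'}$. Finally, if $S$ is unprovable then $\D_S$ must have an open leaf.
  \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:jump}]
  Working upwards from $S$, apply ($\square$R) to $x:[a]\psi$ with a label
  $y\notin L$. Apply ($\square$L) to each $x:[a]\theta\in\Gamma_S$, retaining
  $x\R y$. Weaken to $\{y:\theta\mid x:[a]\theta\in\Gamma_S\}\seq y:\psi$,
  which follows from $J$ by (Subst) with $\{z/y\}$. The thread is
  $x:[a]\psi,\ y:\psi,\ \ldots,\ y:\psi,\ z:\psi$. \qed
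\end{proof}

\begin{proof}[of Lemma~\ref{lem:truth}]
  We use induction on the size of $\varphi$, for all worlds and labels at once.
  The cases $\bot$ and $p$ hold because worlds are unprovable, and the cases
  $\wedge,\vee,\to$ follow from (W1). Let $\varphi=[\alpha]\chi$. The induction
  hypothesis (IH) applies to $\chi$ and to every formula that $\alpha$ tests.

  \medskip\noindent\emph{Boxes on the left.}
  We show, by induction on the subprograms $\gamma$ of $\alpha$ and for all
  $\psi$ and all states, that
  \[
    x:[\gamma]\psi\in\Gamma_S \ \text{ and }\ ((S,x),(T,y))\in\I(\gamma)
    \quad\text{imply}\quad y:\psi\in\Gamma_T .
  \]
  For atomic $\gamma$ this is Definition~\ref{def:model}. Composition and
  choice follow from (W1) and the inner induction. For $\gamma=\theta?$ we have
  $(T,y)=(S,x)$ and $(S,x)\models\theta$. So $x:\theta\notin\Delta_S$ by IH,
  and (W1) gives $x:\psi\in\Gamma_S$. For $\gamma=\beta^*$, (W1) shows that a
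  state with $[\beta^*]\psi$ on the left also has $\psi$ and
  $[\beta][\beta^*]\psi$ there. By the inner induction, $[\beta^*]\psi$ then
  passes along every $\beta$-step, and so $y:\psi\in\Gamma_T$. Taking
  $\gamma=\alpha$ and $\psi=\chi$, and applying IH to $\chi$, proves the first
  half of the lemma.

  \medskip\noindent\emph{Boxes on the right.}
  Let $K$ be the set of formulas $[\gamma_1]\cdots[\gamma_k]\chi$, where
  $k\geq0$ and each $\gamma_i$ is a subprogram of $\alpha$. Every member of
  $K\setminus\{\chi\}$ is a box whose ancestors are in $K$. A \emph{goal} is a
  pair $(S,\,x:\psi)$ with $S\in\U$ unprovable, $\psi\in K$ and
  $x:\psi\in\Delta_S$. It is \emph{met} if $(T,x)\not\models\psi$ for some
  world $T\supseteq S$. We need two facts.
  \begin{enumerate}
    \item[(A)] Let $\psi\in K\setminus\{\chi\}$, let
      $(S,\,x:\psi)\rhd(S',\,x:\psi')$, and let $T\supseteq S'$ be a world. If
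      $(T,x)\not\models\psi'$, then $(T,x)\not\models\psi$.
    \item[(B)] Let $S$ be a world with $x:[a]\psi\in\Delta_S$ and $\psi\in K$.
      Then $(J(S,\,x:[a]\psi),\,z:\psi)$ is a goal, and if it is met then
      $(S,x)\not\models[a]\psi$.
  \end{enumerate}
  Fact (A) is immediate from the semantics unless $\psi=[\theta?]\psi'$. In
  that case $x:\theta\in\Gamma_{S'}\subseteq\Gamma_T$, so $(T,x)\models\theta$
  by IH, as required. In (B), the pair is a goal by Lemma~\ref{lem:jump}. Any
  world $T\supseteq J(S,\,x:[a]\psi)$ has $((S,x),(T,z))\in\I(a)$, since $z$
  occurs in no relational atom of $S$. This gives (B).

  \medskip\noindent\emph{Claim: every goal is met.}
  Let $X$ be the finite set of goals that are not met. For each
  $g=(S,\,x:\psi)\in X$ we build a good graph $\G_g$ with root $S$. Each open
  leaf $S'$ of $\G_g$ will be assigned a goal $(S',A')\in X$, in such a way
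  that every path from the root to that leaf carries a thread from $x:\psi$ to
  $A'$ with an active step.

  By Lemma~\ref{lem:saturation}, $S$ is contained in a world, so IH shows that
  $\psi\neq\chi$. Thus $\psi$ is a box, and there are two cases.
  \begin{itemize}
    \item If $\psi$ is compound, apply the local instance with principal
      formula $x:\psi$. Consider a premise, given by
      $(S,\,x:\psi)\rhd(S',A')$. If $S'$ is provable, attach a proof of it.
      Otherwise leave it open and assign it the goal $(S',A')$. This goal is in
      $X$, because by (A) a world meeting it would meet $g$.
    \item If $\psi=[a]\psi'$, take $\D_S$ and continue each of its open leaves
      $T$ by the derivation of Lemma~\ref{lem:jump}. Assign the new leaf the
      goal $(J(T,\,x:\psi),\,z:\psi')$. This goal is in $X$, because otherwise,
      by (B), the world $T\supseteq S$ would meet $g$. No local instance has
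      $x:[a]\psi'$ as a principal formula on the right. So the thread rests on
      this formula throughout $\D_S$, and then takes the active step of the
      jump.
  \end{itemize}
  Now take the disjoint union of the $\G_g$, and redirect each edge into an
  open leaf to the root of the graph for that leaf's goal, discarding the leaf.
  The result is a finite graph without open leaves. An infinite path that uses
  only finitely many redirected edges has a tail in one $\G_g$, and so is good.
  Any other infinite path has a tail made of infinitely many root-to-leaf
  paths. Their threads join up into one thread with infinitely many active
  steps, so this path is good too. Hence the sequent of every goal in $X$ is
  provable. Goals have unprovable sequents, so $X$ is empty, which proves the
  claim.

  \medskip
  To finish, let $S$ be a world with $x:\varphi\in\Delta_S$. Take an exit for
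  $x:\varphi$ by (W2), and stop it at the first occurrence of $\chi$, if there
  is one. All formulas on the resulting chain are in $K$, and the last is
  either $\chi$ or $[a]\psi$ with $\psi\in K$. This last formula fails at
  $(S,x)$: by IH in the first case, and by the claim and (B) in the second.
  Applying (A) backwards along the chain, with $T=S$, gives
  $(S,x)\not\models\varphi$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:complete}]
  Let $S_0$ be unprovable. By Lemma~\ref{lem:saturation} it is contained in a
  world $S$. In the model of Definition~\ref{def:model}, put $v(x)=(S,x)$ for
  $x\in L$, and define $v$ arbitrarily elsewhere. By Lemma~\ref{lem:truth}, $v$
  makes the labelled formulas of $\Gamma_S$ true and those of $\Delta_S$ false.
  A relational atom in $\Delta_S$ is false by the definition of $\I(a)$. An
  atom $x\R y$ in $\Gamma_S$ is true: it is not in $\Delta_S$, and (W1) for
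  ($\square$L) gives $y:\theta\in\Gamma_S$ whenever $x:[a]\theta\in\Gamma_S$.
  So $v$ falsifies $S$, and hence $S_0$. \qed
\end{proof}

\end{document}
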